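\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cay}{\operatorname{Cay}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The consistently planar Cayley graphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every degree $n\ge3$, the Cayley graphs with a consistent planar embedding. These include all 3-connected and all cubic planar Cayley graphs. Each embedded graph receives exactly one presentation, read off an integer vector with at most $2n-3$ non-zero entries. For $n=3$ this makes the list of Georgakopoulos arithmetic and adds a family to it. We deduce that every planar Cayley graph of degree $n$ has a presentation with at most $3n-3$ relators, which is best possible, and that planar Cayley graphs without finite faces can have arbitrarily high connectivity.
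\end{abstract}

\section{Introduction}

\subsection{Overview}

Maschke listed the finite planar Cayley graphs in 1896. Those that can be drawn without accumulation points of vertices come from the classical planar discontinuous groups, and Renault \cite{Re} enumerates them in every degree. Once accumulation points are allowed, a classification has been available only in degree 3, where Georgakopoulos \cite{G,G2} gave a table of 37 families of presentations. His theorem has two halves: every graph occurs exactly once, and every entry yields a planar graph of the intended degree.

In higher degree there are structure theorems, due to Dunwoody \cite{Du}, Hamann \cite{Ha} and Giocanti \cite{Gi} among others. The result closest to a classification is that of Georgakopoulos and Hamann \cite{GH1,GH2}, who enumerate the planar Cayley graphs by means of presentations with non-crossing relators. Their enumeration has repetitions, it comes with no bound on the number of relators, and a presentation in it may collapse, even to the trivial group.

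We prove both halves of the classification in every degree. A \emph{spin type} is the local description of a consistent embedding, and there are finitely many in each degree. A \emph{pattern} is an integer vector $x$, from which one reads a presentation
\[
\cP(x)=\langle S\mid s^2\ (s\in I);\ W_1^{m_1},\dots,W_r^{m_r}\rangle .
\]
Both notions are explained in Section~\ref{sec:pat}. The \emph{reduced} patterns are specified in Definition~\ref{def:red}.

\begin{theorem}\label{main}
Let $\sigma$ be a spin type of degree $n\ge3$.
\begin{enumerate}
\item Every Cayley graph with a consistent embedding of type $\sigma$ is $\Cay\cP(x)$ for exactly one reduced pattern $x$.
\item Conversely, if $x$ is a reduced pattern, then $\Cay\cP(x)$ is $n$-regular and has a consistent embedding of type $\sigma$. We have $r\le 2n-3$, and the relators $W_i^{m_i}$ induce pairwise non-crossing cycles. The graph is simple if and only if all of them have length at least 3.
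\item A pattern whose exponents $m_i$ are all at least 2 is reduced. In general, an algorithm decides whether a pattern is reduced.
\end{enumerate}
\end{theorem}

A 3-connected planar Cayley graph has exactly one spin type, so it occurs exactly once in the whole list. The proof also covers the 3-connected planar vertex-transitive graphs; see the end of Section~\ref{sec:proof}. A graph of smaller connectivity may have several spin types, and then it occurs once for each. In degree at least 4 it may have none. For such graphs we obtain the sharp bound on the number of relators (Theorem~\ref{rel}), but no normal form.

\subsection{Patterns and their presentations}\label{sec:pat}

Let $S$ be a finite set of letters, of which those in $I\subseteq S$ stand for involutions. Put $s^{-1}=s$ for $s\in I$, and $S^\pm=S\cup S^{-1}$. A \emph{spin type} of degree $n=|S^\pm|$ consists of a cyclic order of $S^\pm$, up to reversal, and a division of $S$ into \emph{preserving} and \emph{reversing} letters. An embedding of a Cayley graph in the plane is \emph{consistent} of this type if the labels appear in this order around every vertex, clockwise or anticlockwise, and the direction changes exactly along the edges with reversing labels.

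Mark $n$ disjoint intervals, called \emph{doors}, on the boundary of a disc, and label them by $S^\pm$ in the given order. A \emph{pattern} assigns an integer $x_{st}\ge0$ to each unordered pair of distinct doors, so that the chords $st$ with $x_{st}>0$ do not cross and
\[
\sum_t x_{st}=\sum_t x_{s^{-1}t}\qquad\text{for every }s\in S .
\]
Thus the patterns are the lattice points of finitely many cones, one for each triangulation of an $n$-gon.

Draw $x_{st}$ strands between the doors $s$ and $t$, all strands being disjoint, and number their ends on each door clockwise. Now follow a directed strand. If it leaves through door $s$ at position $i$ out of $k$, write down $s$ and re-enter through door $s^{-1}$. The new position is $k+1-i$ if $s$ is preserving, and $i$ if $s$ is reversing. In this way every directed strand reads a periodic word. The \emph{root} $W$ of this word is its shortest period with an even number of reversing letters. Its \emph{exponent} $m$ is the number of directed strands that read exactly this word, without a shift. The presentation $\cP(x)$ has one relator $W^m$ for each word that occurs, up to shift and inversion.

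\subsection{The cubic case}

For $k\in\Z$ let $y_k=c(bc)^k$. For coprime $u,v\ge0$ let $W_{u,v}$ be the Christoffel word
\[
W_{u,v}=\prod_{i=0}^{u+v-1}c\,z_i,\qquad
z_i=\begin{cases}b&\text{if }(iv\bmod (u+v))<u,\\ d&\text{otherwise.}\end{cases}
\]

\begin{table}[ht]
\centering
\begin{tabular}{rlll}
&letters&reversing&maximal sets of roots\\ \hline
1.&$a,b$&none&$\{a,\ ab\}$\\
2.&$a,b$&$b$&$\{a,\ aba^{-1}b\}$\\
3.&$a,b$&$a$&$\{a^2b,\ a^2\}$, \ $\{a^2b,\ (ab)^2\}$\\
4.&$a,b$&$a,b$&$\{a^2ba^{-2}b,\ a^2\}$, \ $\{a^2ba^{-2}b,\ aba^{-1}b\}$\\ \hline
5.&$b,c,d$&$b,c,d$&$\{bc,\ cd,\ db\}$\\
6.&$b,c,d$&$b,c$&$\{bc,\ bdcd,\ (bd)^2\}$\\
7.&$b,c,d$&$d$&$\{bdbcdc,\ bc\}$, \ $\{bdbcdc,\ (y_kd)^2,\ (y_{k+1}d)^2\}$\\
8.&$b,c,d$&none&$\{bcd,\ W_{u,v}\}$
\end{tabular}
\caption{Degree 3, up to renaming the letters. Here $b,c,d$ are involutions.}\label{tab}
\end{table}

\begin{corollary}\label{cubic}
Every planar cubic Cayley graph has a presentation whose relators are the squares of the involutions and powers of some of the words in one set of Table~\ref{tab}. Conversely, every such presentation whose exponents are at least 2 comes from a reduced pattern.
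\end{corollary}

Row 8 replaces the `non-crossing patterns' in entries 33 and 34 of \cite[Table 1]{G}, which are defined there only implicitly, by a formula. It also contains the hexagonal tubes
\begin{equation}\label{tubes}
\Cay\langle b,c,d\mid b^2,c^2,d^2,(bcd)^2,W_{u,v}^{\,m}\rangle,\qquad u>v\ge1,\ m\ge2,
\end{equation}
which that table omits, at least in its arXiv version; see Section~\ref{sec:cubic}.

\subsection{The number of relators}

Call a presentation \emph{planar} if its relators, other than the squares $s^2$, induce cycles, and no two of these cycles cross in some embedding of its Cayley graph. Problem 10.2 of \cite{G} asks whether the number of relators needed in a planar presentation is bounded in terms of the degree $n$, and how fast the bound grows. The exact value is $3n-3$.

\begin{theorem}\label{rel}
Let $G$ be a simple planar Cayley graph of degree $n\ge3$, with or without a consistent embedding.
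\begin{enumerate}
\item $G$ has a presentation with at most $3n-3$ relators.
\item Every planar presentation of $G$ has at most $3n-3$ relators, up to rotation and inversion.
\item For each $n$ there is such a $G$ that has a planar presentation, and has no presentation with fewer than $3n-3$ relators.
\end{enumerate}
\end{theorem}

We do not claim that the presentation in (i) is planar when $G$ has no consistent embedding.

\subsection{Graphs without finite faces}

Answering a question of Bonnington and Mohar, Georgakopoulos found 3-connected planar Cayley graphs all of whose faces are infinite. He asked whether $k$-connected ones exist for every $k$ \cite[Problem 10.3]{G}. They do.

\begin{theorem}\label{conn}
For every $g\ge1$ there is a $4g$-regular, $4g$-connected planar Cayley graph in which no cycle bounds a face. It has a presentation with a single relator.
\end{theorem}

\subsection{Structure of the proof}

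We thicken an embedded Cayley graph into a hyperbolic surface, and take as relators the closed geodesics that are not sums of smaller ones. These are pairwise disjoint (Section~\ref{sec:tight}), so they form a pattern (Section~\ref{sec:sys}). The main step is Lemma~\ref{local}, which recognises this canonical family by inspecting the pieces into which it cuts the surface, one at a time. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and the applications occupy Sections \ref{sec:cubic}--\ref{sec:conn}.

Several ingredients are borrowed. That regular planar covers are defined by powers of disjoint simple curves is Maskit's planarity theorem \cite{Ma}; see also Bowditch \cite{Bo}. Dunwoody \cite{Du} applied it to planar graphs, capping off the pieces as we do. Uncrossing shortest curves by exchanging arcs is the method of Meeks and Yau \cite{MY}, and our lexicographic size follows Jaco and Rubinstein \cite{JR}. Indecomposable cycles are used in \cite{Ha}, and the finite analogue of our family is a minimum cycle basis \cite{HM}. Patterns are the normal coordinates of Kneser and Haken, and the forests in Lemma~\ref{forest} are the extension graphs of \cite{BDD}. What we add is the uniqueness with its local criterion, the sharp count in all connectivities, and Theorem~\ref{conn}.

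\section{Definitions}

\subsection{Cayley graphs and their surfaces}

Cayley graphs are labelled, and a presentation of one uses the given generators. A letter in $I$ contributes one edge at each vertex. Loops and parallel edges are allowed unless we say `simple'.

Fix $n\ge3$. Take a regular right-angled $2n$-gon in the hyperbolic plane and call every other side a door. Repeated reflection in the doors produces a closed convex set $\Sigma$, bounded by geodesics and tiled by copies of the polygon. The tiles and doors are the vertices and edges of an $n$-regular plane tree $T$. The group $\Delta$ of isometries of this tiling acts properly and cocompactly on $\Sigma$. It is the group of those automorphisms of $T$ that preserve the rotation system or reverse it everywhere.

A \emph{line} is a complete geodesic contained in $\Sigma$, possibly in $\partial\Sigma$. Recording the doors that a line meets gives a bijection between lines and double rays of $T$. Two distinct lines meet if and only if their double rays cross.

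Throughout, $F$ is a subgroup of $\Delta$ that is transitive on tiles. A connected surface is \emph{planar} if every simple closed curve in its interior separates it; equivalently, if it embeds in the sphere. A normal subgroup $N$ of $F$ is \emph{planar} if it is torsion-free, it preserves orientation, and $X=\Sigma/N$ is planar. Since $X$ is a thickening of the graph $T/N$, the last condition says that the rotation system of $T/N$ comes from an embedding in the plane.

A spin type $\sigma$ identifies $T$ with the Cayley graph of $\langle S\mid s^2\ (s\in I)\rangle$, and so makes this group a subgroup $F$ of $\Delta$. An element preserves orientation if and only if it has an even number of reversing letters. The Cayley graphs with a consistent embedding of type $\sigma$ are then exactly the graphs $T/N$ with $N$ planar, and distinct $N$ give distinct labelled graphs.

\subsection{Sizes}

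Let $A$ be a curve made of finitely many segments of lines, in $\Sigma$ or in a quotient. Its \emph{size} is
\[
\|A\|=(\text{number of times $A$ meets a door},\ \text{hyperbolic length of }A),
\]
where an endpoint on a door counts $1/2$. Sizes are additive, and we order them lexicographically. For a closed geodesic, the first coordinate is the length of the corresponding cyclically reduced closed walk. Each value of this coordinate allows only finitely many lengths, so the sizes of closed geodesics are well-ordered. Straightening a closed curve does not increase the first coordinate. Hence
\begin{equation}\label{corner}
\parbox{0.85\textwidth}{a closed curve with a corner is null-homotopic or homotopic to a closed geodesic of strictly smaller size.}
\end{equation}
The words `smaller' and `larger' will refer to size. Sums of closed curves are taken in homology with coefficients in $\Z_2$, and the empty sum is allowed.

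\subsection{Systems, pieces and pockets}

A line $\ell$ is \emph{periodic} if its stabiliser in $F$ is infinite. In that case let $t_\ell$ generate the group of orientation-preserving translations along $\ell$ in $F$. A \emph{system} is an $F$-invariant set $\cL$ of pairwise disjoint periodic lines, together with an $F$-invariant function $\mu:\cL\to\{1,2,\dots\}$. Put $r_\ell=t_\ell^{\mu(\ell)}$. The elements $r_\ell$ generate a normal subgroup $N(\cL,\mu)$ of $F$. We show in Section~\ref{sec:sys} that systems are locally finite, and that for a spin type they are the same thing as patterns.

A \emph{piece} is the closure $P$ of a component of $\Sigma\setminus\bigcup\cL$. It is convex. Let $F_P$ be its stabiliser, let $N_P=\langle r_\ell:\ell\in\cL,\ \ell\subseteq\partial P\rangle$, and let $\Gamma_P=F_P/N_P$. In the compact orbifold $P/F_P$, each of these lines $\ell$ covers a boundary circle, or a boundary arc ending on mirrors. Attach to it a disc with one cone point of order $\mu(\ell)$, or, respectively, the quotient of this disc by a reflection. The resulting orbifold $\hat O_P$ has fundamental group $\Gamma_P$, by van Kampen's theorem.

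Suppose that $\hat O_P$ is \emph{good}, meaning that its universal cover $\hat X_P$ is a surface. Then $\hat X_P$ consists of the planar surface $X_P=P/N_P$ and of discs, called \emph{caps}. The caps are attached along the circles $\ell/\langle r_\ell\rangle$, called \emph{rims}. A \emph{pocket} is a closed disc $B\subseteq\hat X_P$, bounded by a closed geodesic of $X_P$, whose $\Gamma_P$-translates have equal or disjoint interiors. It is \emph{light} if the rim of every cap contained in $B$ is smaller than $\partial B$. For example, a cap is a pocket that is not light.

\begin{definition}\label{def:red}
A system, or the corresponding pattern, is \emph{reduced} if every piece $P$ satisfies the following.
\begin{itemize}
\item[\rm(R1)] The orbifold $\hat O_P$ is good.
\item[\rm(R2)] No rim bounds a light pocket. Every other curve that bounds a pocket bounds a light one.
\end{itemize}
\end{definition}

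To illustrate, take row 8 of Table~\ref{tab} with relators $cbcd$ and $(bcd)^q$. Then $\hat O_P$ is a sphere with cone points of orders $2$ and $q$. For $q=3$ condition (R1) fails. For $q=2$ condition (R2) fails, because a hexagon encloses two squares. The relator $cbcd$ alone gives a reduced pattern, whose graph is the ladder.

\section{Known facts}

\begin{theorem}[Whitney; Imrich \cite{Im}]\label{whitney}
All embeddings of a 3-connected locally finite planar graph induce the same rotation system, up to reversing it everywhere.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{Sc}}]\label{bad}
A compact connected 2-orbifold is good unless it is a sphere with one cone point, a sphere with two cone points of different orders, or the quotient of one of these by a reflection.
\end{theorem}

The next two facts are needed only in Sections \ref{sec:rel} and \ref{sec:conn}, respectively.

\begin{theorem}[Tutte; Droms, Servatius and Servatius \cite{DSS}]\label{tutte}
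Every 2-connected locally finite graph has a canonical decomposition into a tree of \emph{torsos}, with the following properties. Each torso is a 3-connected simple graph, a cycle, or a \emph{bond} (two vertices joined by parallel edges). Adjacent torsos share one \emph{virtual edge} and are not both bonds. The graph is obtained by glueing the torsos along the virtual edges and deleting these edges. The ends of a virtual edge are joined by a path of the graph on each of its two sides. Each vertex lies in finitely many torsos, and has finite degree in each.
\end{theorem}

In particular, the torsos of a planar graph are planar.

\begin{theorem}[Thurston; see \cite{CB}]\label{lam}
Let $M$ be a compact orientable hyperbolic surface of positive genus with one geodesic boundary curve. Its interior contains a geodesic lamination, for instance the stable lamination of a pseudo-Anosov map, whose lift to the universal cover has these properties.
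\begin{enumerate}
\item No leaf is isolated, and each point at infinity is an end of only finitely many leaves.
\item For each boundary line there are leaves $\lambda_i$, $i\in\Z$, such that $\lambda_i$ and $\lambda_{i+1}$ share an end, and $\lambda_i$ tends to the two ends of that line as $i\to\pm\infty$.
\item There are distinct simple closed geodesics $c_1,c_2,\dots$ in the interior of $M$ such that every leaf is a limit of lifts of $c_j$ as $j\to\infty$.
\end{enumerate}
\end{theorem}

\section{General facts regarding systems}\label{sec:sys}

In our first lemma the embedding of $T$ is arbitrary, and need not be respected by $F$.

\begin{lemma}\label{forest}
An $F$-invariant set of periodic double rays, no two of which cross in some plane embedding of $T$, consists of at most $2n-3$ orbits.
\end{lemma}
\begin{proof}
For an orbit $\omega$ and a finite path $u$, let $x_\omega(u)$ be the number of members of $\omega$ containing $u$. It is finite by periodicity. Consider the paths of length 2 with a fixed middle vertex that lie on our double rays. They form non-crossing chords of an $n$-gon, so there are at most $2n-3$ of them. If there are more orbits than that, then some non-trivial finite combination $y=\sum c_\omega x_\omega$ vanishes on these paths. By transitivity, it vanishes on all paths of length 2.

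Suppose that $y$ vanishes on the paths of length $k\ge2$, and let $u$ have length $k-1$. Form a bipartite graph whose vertices are the edges $s$ extending $u$ at its start and the edges $t$ extending $u$ at its end. Join $s$ to $t$ if $sut$ lies on one of our double rays. As these do not cross, the graph can be drawn without crossings between two parallel lines, and so it is a forest. Give its edge $st$ the weight $y(sut)$. The weights at $s$ add up to $y(su)=0$, and those at $t$ add up to $y(ut)=0$. Removing leaves one at a time, we see that all weights are zero.

By induction, $y$ vanishes on all paths of length at least 2. But if $c_\omega\neq0$, then $y(u)=c_\omega$ for every sufficiently long segment $u$ of a member of $\omega$.
\end{proof}

So every system has at most $2n-3$ orbits of lines, and is locally finite.

\begin{lemma}\label{coords}
For a spin type, patterns $x$ correspond bijectively to systems $(\cL,\mu)$. The relators $W_i^{m_i}$ correspond to the orbits of lines, the exponents are the values of $\mu$, and $\cP(x)$ presents $F/N(\cL,\mu)$.
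\end{lemma}
\begin{proof}
Given a system, replace each $\ell$ by $\mu(\ell)$ close parallel copies, and let $x_{st}$ count the copies that cross the base tile between the doors $s$ and $t$. The copies are disjoint, and the doors $s$ and $s^{-1}$ are equivalent under $F$. Hence $x$ is a pattern.

Given a pattern, use $F$ to copy its strands into all tiles, and join them in order across each door. This is the rule of Section~\ref{sec:pat}. We obtain an invariant family of disjoint curves, each following a periodic double ray. Let $\cL$ consist of the corresponding lines, and let $\mu(\ell)$ count the curves that follow $\ell$.

The two constructions are mutually inverse, because disjoint arcs between distinct doors of a tile are determined up to isotopy by their numbers. Finally, $t_\ell^{\pm1}$ is conjugate to the root of the word read along $\ell$.
\end{proof}

\begin{lemma}\label{pocket}
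Let $P$ satisfy (R1), and let $D$ be a simple closed geodesic of $X_P$ whose $\Gamma_P$-translates are equal or disjoint. Let $B\subseteq\hat X_P$ be a disc bounded by $D$. Then either $B$ is a pocket, or $\hat X_P$ is a sphere and the other disc $B'$ bounded by $D$ is a pocket with a translate inside $B$.
\end{lemma}
\begin{proof}
Give each cap area 1. Suppose that $gB\ne B$ and that the interiors of these two discs meet. Then their boundaries are disjoint. They have the same area, so neither contains the other. Hence each contains the boundary of the other, and their union is a sphere, which must be $\hat X_P$. Thus $gB'$ is properly contained in $B$, and $B'$ has less area than $B$. If $B'$ were not a pocket, the same argument would give the opposite inequality.
\end{proof}

\begin{lemma}\label{auto}
If $\mu\ge2$ on $\cL$, then every piece satisfies (R1) and every pocket is a cap. In particular the system is reduced.
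\end{lemma}
\begin{proof}
Suppose that $\hat O_P$ is not good. By Theorem~\ref{bad}, it or its orientation cover is a sphere with at most two cone points. Every attached disc contains one of them. So $P/F_P$ has non-negative Euler characteristic, contradicting the Gauss--Bonnet theorem.

Let $B$ be a pocket. The centre of each cap in $B$ is fixed by a non-trivial rotation in $\Gamma_P$, and this rotation stabilises $B$. The stabiliser of $B$ is finite, and a finite orientation-preserving group acting on a disc is conjugate to a group of rotations. So $B$ contains at most one cap. If $B$ is not itself a cap, then $B\cap X_P$ is a hyperbolic disc or annulus with geodesic boundary, which again contradicts Gauss--Bonnet.
\end{proof}

\begin{lemma}\label{decide}
It is decidable whether a pattern is reduced.
\end{lemma}
\begin{proof}
The finitely many orbifolds $\hat O_P$ can be constructed by cutting the base tile along $\cL$, glueing the parts along the doors, and attaching the discs. So (R1) is decided by Theorem~\ref{bad}.

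The boundary of a pocket lifts to a periodic line $\lambda\subseteq P$ such that the lines in $\cL\cup F\lambda$ are pairwise disjoint. Given such a $\lambda$, cut $\hat O_P$ along its image. The pockets in question are the lifts of those resulting components that are quotients of a disc by a finite group. If this group has $k$ rotations, the boundary of the pocket is $\lambda/\langle t_\lambda^k\rangle$, and the caps in the pocket can be read off the component.

If the root of $\lambda$ has more letters than every relator, then $\lambda\notin\cL$ and all these pockets are light. Only finitely many orbits $F\lambda$ remain, and Lemma~\ref{coords} lists them. Sizes can be compared exactly, because hyperbolic lengths are determined by traces of matrices with real algebraic entries.
\end{proof}

\section{Crossings of tight geodesics}\label{sec:tight}

Let $Y$ be a planar surface that is the quotient of $\Sigma$, or of a piece, by a torsion-free subgroup of $\Delta$. Call a closed geodesic of $Y$ \emph{tight} in $Y$ if it is not a sum of smaller closed geodesics of $Y$. Since sizes are well-ordered, every other closed geodesic is a sum of smaller tight ones. In particular the tight geodesics span $H_1(Y;\Z_2)$.

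We will use the following exchange argument. Let $p,q$ divide a closed geodesic $C$ into arcs $C_1,C_2$. Let $A$ be a segment of a line joining $p$ to $q$, transverse to $C$ at both ends. Then
\begin{equation}\label{exch}
\text{if }\|A\|\le\|C_1\|\text{ and }\|A\|\le\|C_2\|\text{, then $C$ is not tight.}
\end{equation}
Indeed, $C$ is the sum of $C_1\cup A$ and $C_2\cup A$. Both have corners and have size at most $\|C\|$, so \eqref{corner} applies.

\begin{lemma}\label{disjoint}
The tight geodesics of $Y$ are simple and pairwise disjoint. If $Y=\Sigma/N$, then each of them follows a cycle of $T/N$.
\end{lemma}
\begin{proof}
A closed geodesic that is not simple splits into two smaller closed curves, so it is not tight. Likewise, a closed walk that repeats a vertex splits into two shorter closed walks.

Suppose that distinct tight geodesics $C,D$ meet. They cross transversally, and since $C$ separates $Y$ they do so in at least two points $p,q$. These points divide $C$ and $D$ into four arcs. We may assume that a smallest one lies in $D$. Then \eqref{exch} shows that $C$ is not tight.
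\end{proof}

For the rest of this section $X$ is a planar quotient of $\Sigma$ as above, and $\cC$ is a locally finite family of disjoint simple closed geodesics in $X$. The closures of the components of $X\setminus\bigcup\cC$ are the \emph{pieces of $X$}. By planarity they are arranged in a tree. For a piece $Y$, let $\hat Y$ be obtained by attaching a disc to each member of $\cC$ in $\partial Y$.

\begin{lemma}\label{sc}
If $\cC$ spans $H_1(X;\Z_2)$, then every $\hat Y$ is simply connected. If every $\hat Y$ is simply connected, then $\cC$ normally generates $\pi_1(X)$.
\end{lemma}
\begin{proof}
Extend the identity of $Y$ to a map $X\to\hat Y$ by sending everything beyond a boundary curve into the disc attached to that curve. This map is surjective on homology and kills every member of $\cC$. So if $\cC$ spans, then $H_1(\hat Y;\Z_2)=0$, and a surface with this property is simply connected. The second assertion follows from van Kampen's theorem applied to the tree of pieces.
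\end{proof}

We now come to the main step. Recall that disjoint simple closed curves with sum zero form the boundary of a compact subsurface.

\begin{lemma}\label{local}
Let $(\cL,\mu)$ satisfy (R1). Suppose that $\cC$ is the image of $\cL$ in $X$, and that each piece $P$ maps onto a piece of $X$ by the quotient map $P\to X_P$. Then $\cC$ is the set of tight geodesics of $X$ if and only if (R2) holds.
\end{lemma}
\begin{proof}
Suppose first that $\cC$ is the set of tight geodesics. The boundary of a light pocket is a sum of smaller rims, so it is not a rim.

Now let $D$ be a curve in a piece $Y$ that bounds a pocket and is not a rim. Then $D$ is not tight. So there is a compact connected subsurface $Z$ bounded by $D$ and by curves $C_1,\dots,C_k\in\cC$ smaller than $D$. Any other member $C$ of $\cC$ in $Z$ is the sum of the $C_i$ that it separates from $D$. Being tight, $C$ is no larger than one of them, and so it is smaller than $D$ too. Hence $Z\cap Y$, with its caps attached, is a disc bounded by $D$ in which all rims are smaller than $D$. By Lemma~\ref{pocket}, $D$ bounds a light pocket. This proves (R2).

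Conversely, assume (R2). We first claim that
\begin{equation}\label{one}
\text{no member of $\cC$ is a sum of smaller members of $\cC$.}
\end{equation}
Otherwise some compact connected subsurface $Z$ is bounded by a curve $C\in\cC$ and by smaller members of $\cC$. It is a finite union of pieces. Among the largest members of $\cC$ in $Z$, choose $C'$ as far from $C$ as possible in the tree of pieces. Either $C'=C$, or $C'$ is interior to $Z$. So $Z$ contains a piece $Y$ immediately beyond $C'$, and all other boundary curves of $Y$ are rims smaller than $C'$. Then $\hat Y$ is a sphere with a unique largest rim $C'$. The disc complementary to its cap is invariant under the group $\Gamma_P$ of this piece, so it is a light pocket bounded by a rim. This contradicts (R2).

Next we claim that
\begin{equation}\label{two}
\text{every geodesic that is tight in a piece $Y$ is a rim.}
\end{equation}
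By Lemma~\ref{disjoint}, such a geodesic is simple and its translates are equal or disjoint. It bounds a disc in the simply connected surface $\hat Y$, and so it bounds a pocket by Lemma~\ref{pocket}. Being tight, it bounds no light pocket. By (R2) it is a rim.

Now let $D$ be tight in $X$, and suppose that it crosses a member of $\cC$. The pieces that it visits form a finite tree with at least two leaves. Each leaf contains an arc of $D$ with both ends on the same rim. Taking the smaller of two such arcs, we find an arc $A$ of $D$ in a piece $Y$, with distinct ends on a rim $C$, such that $\|A\|\le\|D\|-\|A\|$. Let $C_1,C_2$ be the arcs of $C$ between these ends, where $\|C_1\|\le\|C_2\|$.

If $\|C_1\|\le\|A\|$, then $D$ is not tight, by \eqref{exch}. Otherwise \eqref{exch}, applied in $Y$, shows that $C$ is not tight in $Y$. By \eqref{two} it is then a sum of smaller rims, contradicting \eqref{one}.

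So $D$ lies in a piece. It is tight there, and \eqref{two} gives $D\in\cC$. Finally, a member of $\cC$ that is not tight would be a sum of smaller tight geodesics. We have just shown that these lie in $\cC$, so this contradicts \eqref{one}.
\end{proof}

\section{The classification}\label{sec:proof}

\begin{theorem}\label{general}
Let $F\le\Delta$ be transitive on tiles. Then $(\cL,\mu)\mapsto N(\cL,\mu)$ is a bijection from the reduced systems to the planar normal subgroups of $F$. The curves $\ell/\langle r_\ell\rangle$, $\ell\in\cL$, are exactly the tight geodesics of $\Sigma/N(\cL,\mu)$.
\end{theorem}
\begin{proof}
\emph{The forward implication.} Let $N$ be planar, let $X=\Sigma/N$, and let $\cC$ be the set of tight geodesics of $X$. It is invariant under $F/N$. By Lemma~\ref{disjoint}, its lifts form an invariant set $\cL$ of disjoint periodic lines. The stabiliser of $\ell\in\cL$ in $N$ is $\langle t_\ell^{\mu(\ell)}\rangle$ for some $\mu(\ell)\ge1$, and $\mu$ is invariant because $N$ is normal. So $(\cL,\mu)$ is a system, and $\cC$ is locally finite.

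By Lemma~\ref{sc} we have $N=N(\cL,\mu)$. A piece $P$ maps onto the piece $Y=P/(N\cap F_P)$ of $X$, and $\hat Y$ is simply connected by the same lemma. Hence $N\cap F_P=N_P$. The action of $\Gamma_P$ on $Y$ extends over the attached discs, with quotient $\hat O_P$. Thus (R1) holds and $Y=X_P$. Lemma~\ref{local} gives (R2).

\emph{The converse implication.} Let $(\cL,\mu)$ be reduced. We build a surface, starting from one $X_P$. Each rim that does not come from $\partial\Sigma$ has the form $\ell/\langle r_\ell\rangle$, where $\ell$ separates $P$ from another piece $P'$. Choose one such $\ell$ for the rim, and attach a new copy of $X_{P'}$ along its own rim $\ell/\langle r_\ell\rangle$. Repeat this at all new rims, indefinitely. The result $X$ is a tree of planar surfaces glued along boundary circles, so it is planar.

The surface $X$ has charts in $\Sigma$ with transition maps in $F$. Its universal cover is a tree of copies of pieces. The developing map sends each copy isometrically onto a piece of $\Sigma$, and sends its neighbours bijectively to the neighbours of that piece. Since the pieces of $\Sigma$ also form a tree, the developing map is an isometry onto $\Sigma$. Hence $X=\Sigma/N'$, where $N'\le F$ is torsion-free and preserves orientation.

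The rims lift to the lines of $\cL$. Since $\mu$ is invariant, the stabiliser of $\ell$ in $N'$ is $\langle r_\ell\rangle$. By Lemma~\ref{sc} these stabilisers generate $N'$. So $N'=N(\cL,\mu)$, and this normal subgroup is planar.

\emph{Uniqueness.} By Lemma~\ref{local}, the rims are exactly the tight geodesics of $X$. So $N(\cL,\mu)$ determines $\cL$, and it determines $\mu$ through the stabilisers of the lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{general} and Lemma~\ref{coords} give (i) and the first sentence of (ii). Lemma~\ref{forest} gives $r\le2n-3$, and Lemma~\ref{disjoint} shows that the relators induce non-crossing cycles. Every cycle of the graph is a non-empty sum of tight ones that are no longer. Therefore
\begin{equation}\label{girth}
\text{the girth of $\Cay\cP(x)$ is the least length of a relator $W_i^{m_i}$,}
\end{equation}
which completes (ii). Part (iii) is Lemmas \ref{auto} and \ref{decide}.
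\end{proof}

Theorem~\ref{general} does not require $F$ to act freely on tiles. A 3-connected planar vertex-transitive graph of degree $n$ has the form $T/N$, and by Theorem~\ref{whitney} its automorphism group lifts to a tile-transitive group $F\le\Delta$ in which $N$ is normal. Such groups have index at most $2n$ in the finitely generated group $\Delta$, so there are finitely many of them. Thus these graphs too are described by reduced systems, over finitely many local types in each degree.

\section{The cubic graphs}\label{sec:cubic}

\begin{proof}[Proof of Corollary~\ref{cubic}]
The graphs of connectivity 1 need at most one relator besides the squares, namely a power of $a$ or of $bc$ \cite[Section 5]{G}. All others have a consistent embedding, by \cite{G2} and Theorem~\ref{whitney}. By Theorem~\ref{main} and Lemma~\ref{coords}, it remains to find the sets of roots of patterns.

If all three entries of a pattern are positive, its three outermost strands follow $\partial\Sigma$. They read the facial words, which are listed first in each set of Table~\ref{tab}: there are two in rows 1, 2 and 6, three in row 5, and one otherwise. Boundary lines are disjoint from all other lines. So we may remove these strands repeatedly, and assume that some entry is zero.

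Suppose the letters are $a,b$. Then $x_{ab}=x_{a^{-1}b}$. If these entries vanish, the only word has period $a$. If $x_{aa^{-1}}=0$, the period is $ab$ when $b$ is preserving, and $aba^{-1}b$ when $b$ is reversing. This gives rows 1--4.

With three involutions, we may rename the letters so that $(x_{bc},x_{cd},x_{db})=(u,v,0)$. If $c$ is reversing, every strand returns along itself at the door $c$, and the only possible periods are $bc$ and $cd$. The same is true if $uv=0$. So let $c$ be preserving and $u,v>0$. Number the positions on the door $c$ from $0$ to $u+v-1$, the first $u$ of them leading to $b$. There are three cases, up to symmetry.

If $b$ and $d$ are reversing, the door $c$ pairs position $i$ with $u+v-1-i$. The periods are $bcdc$, together with $bc$ if $u>v$, or $cd$ if $u<v$.

If $b$ is preserving, a strand entering at position $i<u$ reads $bc$ and re-enters at $i+v$. If moreover $d$ is reversing, strands return along themselves at $d$. So the periods are $y_kd$ with $k=\lfloor u/v\rfloor$ and $k=\lceil u/v\rceil$.

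If $b$ and $d$ are both preserving, a strand entering at $i\ge u$ reads $dc$ and re-enters at $i-u$. The positions are thus rotated by $v$ modulo $u+v$. The root is $W_{u/m,v/m}$, with exponent $m=\gcd(u,v)$.

Restoring the names of the letters, and noting that $y_{-1}=b$ and $y_0=c$, we obtain rows 5--8.
\end{proof}

Consider now the graphs \eqref{tubes}. The group $\langle b,c,d\mid b^2,c^2,d^2,(bcd)^2\rangle$ is $\Z^2\rtimes\Z_2$, where $cb,cd$ form a basis of $\Z^2$. In this basis $W_{u,v}^{\,m}$ is the vector $(mu,mv)$. So the quotient has two ends, and $bc$, $cd$, $db$ have infinite order in it. By Theorem~\ref{main} the graph is planar, with hexagonal faces, and all its edges preserve spin. For graphs with these properties, \cite[Section 9.2.1]{G} allows only the additional relator $(bcdc)^k$, $k\ge2$, which is the case $u=v=1$. By the uniqueness in Theorem~\ref{main}, the graphs \eqref{tubes} are different from those.

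\section{The number of relators}\label{sec:rel}

\begin{proof}[Proof of Theorem~\ref{rel} (ii) and (iii)]
Given a planar presentation, lift the rotation system of its embedding to $T$. The cycles induced by the relators lift to non-crossing periodic double rays. Different powers of a word cannot both induce cycles, so inequivalent relators give different orbits. By Lemma~\ref{forest} there are at most $2n-3$ of these relators, and there are at most $n$ squares.

For (iii), take $n$ reversing involutions. Let $x_{st}=2$ on the $2n-3$ edges of a triangulated $n$-gon, and $x_{st}=0$ otherwise. The relators are the squares $s^2$ and the words $(st)^2$ for these edges. By Theorem~\ref{main} this presentation is planar, and its graph is simple and $n$-regular.

Let $\Phi$ be the free group on $S$, let $\Phi_2=\Phi^2[\Phi,\Phi]$, and let $\Phi_3=\Phi_2^2[\Phi_2,\Phi]$. The $\Z_2$-vector space $\Phi_2/\Phi_3$ has a basis consisting of the elements $s^2$ and $[s,t]$, and $(st)^2=s^2t^2[s,t]$ in it. So our $3n-3$ relators are linearly independent there. Conjugation acts trivially on this space. Hence any set with the same normal closure spans the same subspace, and has at least $3n-3$ elements.
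\end{proof}

Part (i) requires us to handle graphs of connectivity 1 or 2.

\begin{proof}[Proof of Theorem~\ref{rel} (i)]
Let $\Gamma$ be the group of $G$. We show that $2n-3$ relators suffice in addition to the squares. We may assume that $G$ is not a tree. Apply Theorem~\ref{tutte} to each 2-connected block, and let $c\ge1$ be the number of these blocks containing the vertex $1$.

Since $\Gamma$ acts freely on vertices, the stabiliser of a virtual edge has order at most 2. Call a virtual edge \emph{free} if its stabiliser is trivial, \emph{folded} if an involution stabilises it and both its torsos, and \emph{swapped} if an involution exchanges its two torsos. Let $p,q,j$ be the numbers of orbits of these three kinds.

\emph{Step 1: deleting virtual edges.} Assign each virtual edge, equivariantly, to one of its torsos on whose side there is a shortest path of $G$ between its ends. In case of a tie, choose a torso that is not a bond. As an exception, assign each swapped edge to both its torsos; these are not bonds. Let $B^-$ be the torso $B$ without the edges assigned to it. The \emph{height} of a virtual edge is the distance in $G$ between its ends, increased by $1/2$ if it is assigned to a bond. We claim that
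\begin{equation}\label{walk}
\parbox{0.85\textwidth}{if $z$ is assigned to $B$, then its ends are joined by a walk $w_z$ in $B^-$ whose virtual edges have smaller height than $z$.}
\end{equation}
A shortest path on the side of $B$ projects to a path in $B-z$. If $B$ is not a bond, this path has at least two edges, so its virtual edges have smaller height than $z$. Those that are assigned to $B$ can be replaced by induction. If $B$ is a bond, the path is a single edge. By the rule for ties this edge is not assigned to $B$, and so, if virtual, it has smaller height. This proves \eqref{walk}. In particular $B^-$ is connected.

\emph{Step 2: relators for one torso.} Let $\rho_B$ be the least number of orbits of closed walks, under the stabiliser $\Gamma_B$, that normally generate $\pi_1(B^-)$. Choose a finite subtree of $B^-$ that has exactly one vertex in each $\Gamma_B$-orbit, and contract all its translates. We obtain a Cayley graph of $\Gamma_B$ of degree
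\[
\nu_B=2+\sum_v(\deg_{B^-}v-2),
\]
where $v$ runs over the vertices of the subtree. We claim that
\begin{equation}\label{torso}
\rho_B\le2\nu_B-3\quad\text{if }\nu_B\ge2 .
\end{equation}
This is clear if $\nu_B=2$, which covers the case where $B$ is a cycle. If $B$ is 3-connected and $\nu_B\ge3$, the contracted graph has a consistent embedding by Theorem~\ref{whitney}, and Theorem~\ref{main} applies. If $B^-$ is a bond with $k\ge2$ edges, then $\rho_B\le k-1$ and $\nu_B\ge k$.

If $\nu_B\le1$, then $B^-$ is a finite tree, so $\rho_B=0$ and some edge is assigned to $B$. If $\nu_B=0$, then $\Gamma_B$ is trivial and this edge is not folded. The inequality \eqref{torso} fails by 1 when $\nu_B=1$, and by 3 when $\nu_B=0$. Each orbit of virtual edges is assigned to just one orbit of torsos. Summing over the $\beta$ orbits of torsos, we obtain
\begin{equation}\label{sumrho}
\sum\rho_B\le2\sum(\nu_B-2)+\beta+3p+q+3j .
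\end{equation}

The vertex $1$ lies on $e=2p+q+j$ virtual edges, and so it lies in $e+c$ torsos. Its degrees in the graphs $B^-$ add up to at most $n+e-j$. The torsos containing $1$ correspond to the orbits of pairs consisting of a torso and one of its vertices. Therefore
\begin{equation}\label{sumnu}
\sum(\nu_B-2)\le n+e-j-2(e+c)=n-2c-2p-q-2j .
\end{equation}

\emph{Step 3: assembling a presentation.} Adding all virtual edges to $G$ gives a Cayley graph of $\Gamma$, with a new letter for each orbit of them. It is a tree-like union of torsos and bridges. So it is presented by the following relators: the squares of the old and new involution letters; the $\sum\rho_B$ words from Step 2; and one word $z^{-1}w_z$ for each new letter $z$.

Some of the new squares are redundant. Let $z$ be folded and assigned to $B$. Then $w_z^2$ induces a closed walk in $B^-$. So $z^2$ follows from $z^{-1}w_z$, the relators of $B^-$, and the squares of the involution letters occurring in $B^-$.

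To avoid circularity, form a graph on the $\beta$ orbits of torsos, with one edge for each orbit of free or folded edges. Direct this edge towards the torso to which it is assigned. The graph has at most $c$ components, so a spanning forest misses at most $p+q-\beta+c$ edges. The square of a folded letter depends only on old squares and on squares of edges leaving its head. A forest has no directed cycle, so we can drop the squares of all folded letters in the forest. At most $p+q-\beta+c+j$ new squares remain.

Finally, by \eqref{walk} we can eliminate the new letters in order of decreasing height, each together with its relator $z^{-1}w_z$. By \eqref{sumrho} and \eqref{sumnu}, the number of relators left, besides the old squares, is at most
\[
2(n-2c-2p-q-2j)+(\beta+3p+q+3j)+(p+q-\beta+c+j)=2n-3c .
\]
As $c\ge1$, this completes the proof.
\end{proof}

\section{Highly connected graphs without finite faces}\label{sec:conn}

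\begin{proof}[Proof of Theorem~\ref{conn}]
Let $n=4g$. Take the spin type with no involutions, no reversing letters, and cyclic order
\[
a_1,b_1,a_1^{-1},b_1^{-1},\dots,a_g,b_g,a_g^{-1},b_g^{-1}.
\]
Then $M=\Sigma/F$ has genus $g$ and one boundary curve. Apply Theorem~\ref{lam}, and let $W_j$ be the word read along $c_j$. The lifts of $c_j$, with $\mu=2$, form a reduced system by Lemma~\ref{auto}. So $G_j=\Cay\langle S\mid W_j^2\rangle$ is planar and $n$-regular.

This embedding has no closed facial walk. For otherwise some $\hat X_P$ would have a boundary circle. It would then be a disc, and hence a pocket that is not a cap, contrary to Lemma~\ref{auto}. In view of Theorem~\ref{whitney}, it remains to prove that $G_j$ is $n$-connected for large $j$.

By \eqref{girth}, the girth of $G_j$ is the length $L_j$ of the relator, which tends to infinity. It follows that
\begin{equation}\label{meet}
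\text{two distinct relator cycles that share an edge intersect in a path.}
\end{equation}
Otherwise one of them would contain at least two arcs that meet the other only in their ends. One of these arcs would be shorter than $L_j/2$, and would lie on a cycle shorter than $L_j$.

Suppose that infinitely many $G_j$ have a separating set $Z_j$ of fewer than $n$ vertices. Take $Z_j$ minimal and containing $1$, so that $1$ has a neighbour in every component of $G_j-Z_j$. Colour one component red and the others blue. Pull $Z_j$ and the colouring back to $T$, and pass to a subsequence along which they converge pointwise.

Since $L_j\to\infty$, the limit set $Z$ has fewer than $n$ vertices. The components of $T-Z$ are monochromatic, and both colours occur. They are all infinite, because a finite subtree has at least $n$ neighbours. We thus obtain a continuous, non-constant colouring of the ends of $T$.

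The branches of $T$ outside a ball containing $Z$ are cyclically ordered, and some two consecutive ones have different colours. So some boundary line of $\Sigma$ has a red end and a blue end. By Theorem~\ref{lam}(ii) and continuity, the same is true of some leaf. By Theorem~\ref{lam}(i), there are $n$ such leaves that pass through a common edge of $T$ and have $2n$ distinct ends.

Choose finite segments $Q_1,\dots,Q_n$ of their double rays, through the common edge, each with a red and a blue endvertex. Make them so long that any two have diverged at both ends. For large $j$ in our subsequence, the union of the $Q_i$ embeds in $G_j$ with its colours, and by Theorem~\ref{lam}(iii) each $Q_i$ lies on a relator cycle $C_i$. By \eqref{meet} we have $C_i\cap C_k=Q_i\cap Q_k$ for $i\ne k$. So the arcs of the $C_i$ complementary to the $Q_i$ are $n$ disjoint paths, each joining a red vertex to a blue one. Each of them meets $Z_j$, which contradicts $|Z_j|<n$.
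\end{proof}

\section{Outlook}

Section~\ref{sec:rel} applies Theorem~\ref{main} to the torsos of an arbitrary planar Cayley graph, but it makes choices on the way.

\begin{problem}
Extend the normal form of Theorem~\ref{main} to planar Cayley graphs that have no consistent embedding.
\end{problem}

When some exponent equals 1, being reduced is a finite test rather than a closed formula.

\begin{problem}
For fixed $n$, can one decide whether a pattern is reduced in time polynomial in the number of digits of its entries?
\end{problem}

\end{document}
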